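# Where Muller's ratchet halts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Wright–Fisher diffusion for an asexual population in which deleterious mutations are gained and compensated one at a time, and fitness is an arbitrary nonincreasing function of their number. We determine the load at which Muller's ratchet halts, and the time needed to exceed a given load. Both are governed by one deterministic quantity: the size of the best class in a mutation–selection equilibrium from which all better classes have been removed. The bounds are nonasymptotic. For the model of Pfaffelhuber, Staab and Wolbinger's type with large $\theta=\lambda/(\alpha+\gamma)$, we obtain the equilibrium load explicitly. It departs from its infinite-population value when $\log(N(\alpha+\gamma))$ falls below $\theta(1-q+q\log q)$, where $q=\gamma/(\alpha+\gamma)$. For long genomes with arbitrary epistasis, we obtain a finite-population version of the maximum principle of mutation–selection balance.

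## 1. Introduction and outline

The subject of this paper is the system

$$
dX_k=\big((\bar a-a_k)X_k+\lambda_{k-1}X_{k-1}-\lambda_kX_k+\gamma_{k+1}X_{k+1}-\gamma_kX_k\big)dt+\sum_{\ell\ne k}\sqrt{\tfrac1N X_kX_\ell}\,dW_{k\ell} \tag{$*$}
$$

for a probability vector $(X_k)_{0\le k\le L}$. The $W_{k\ell}=-W_{\ell k}$, $k>\ell$, are independent Brownian motions, and terms with an index outside the range are zero.

The coordinate $X_k$ is the fraction of individuals with $k$ deleterious mutations in a population of size $N$. Such an individual pays a fitness cost $a_k$, where $0=a_0\le a_1\le\cdots$. It gains a mutation at rate $\lambda_k$ and loses one at rate $\gamma_k$, with $\gamma_0=\lambda_L=0$. The mean cost $\bar a=\sum_k a_kX_k$ is the *load*. The choice

$$
L=\infty,\qquad a_k=\alpha k,\qquad \lambda_k=\lambda,\qquad \gamma_k=\gamma k \tag{1.1}
$$

is Muller's ratchet with compensatory mutations, introduced by Pfaffelhuber, Staab and Wakolbinger (2012), cited below as PSW.

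PSW proved that (1.1) is well posed and solved it for $N=\infty$. They left two questions open for finite $N$. Which parameters stop the ratchet before the load becomes fatal? And how far is the equilibrium displaced from that of the infinite population?

Theorem 1 gives a criterion which addresses both questions, for (1.1) and for every finite monotone landscape. Theorem 2 evaluates the criterion for (1.1) in the regime of many segregating mutations. It yields a critical population size, the equilibrium mean and variance, and the doubly exponential time to meltdown. Theorem 3 treats long genomes with arbitrary epistasis. Section 2 describes earlier work, Section 3 contains the statements, and Sections 4 and 5 the proofs.

## 2. History and background of the model

Muller (1964) observed that a finite asexual population repeatedly loses its least loaded class. Haigh (1978) identified the equilibrium size $Ne^{-\lambda/\alpha}$ of that class as the decisive parameter; see Etheridge, Pfaffelhuber and Wakolbinger (2009) for later heuristics. Without compensation, Audiffren and Pardoux (2013) proved that the ratchet clicks, Mariani, Pardoux and Velleret (2025) studied quasi-stationarity, and Heinzel, Pfaffelhuber and Wakolbinger (2026) obtained a small-noise expansion at fixed times. For tournament selection, where the best class evolves autonomously, see Igelbrink, Smadi and Wakolbinger (2025).

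A growing load eventually causes a mutational meltdown [Gabriel, Lynch and Bürger (1993)]. Two mechanisms proposed to prevent this are compensatory mutation [Wagner and Gabriel (1990)] and synergistic epistasis [Kondrashov (1994), Jain (2008)]. Quantitative predictions often rest on cutting off the deterministic equation at the edge of the population, an idea of Tsimring, Levine and Kessler (1996) and Brunet and Derrida (1997). Rouzine, Wakeley and Coffin (2003) applied it to the ratchet.

The closest earlier work is Goyal et al. (2012). Treating the mutation rates as locally constant, they computed a stationary profile with a cutoff. They then matched its best class to a heuristic stochastic condition. Theorem 1 is a rigorous and general form of this prescription, and their large-population prediction is the case $q=0$ of Theorem 2.

For $N=\infty$, Hermisson et al. (2002) characterized the equilibrium load of a general landscape by a maximum principle. The corresponding profile was computed by Saakian (2007). For finite populations, Cerf (2015) and Dalmau (2017) proved threshold results when the population size is comparable to the genome length and the genomic mutation rate is of order one. Champagnat et al. (2026) derived free-boundary Hamilton–Jacobi equations from individual-based models. We know of no earlier rigorous determination of the halting point in $(*)$.

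## 3. Results

### 3.1. A halting criterion

For finite $L$, the system $(*)$ is well posed [Ethier (1976)]. For (1.1), PSW prove that the martingale problem has a unique solution from every state in $\mathbb S_\xi=\{x:\sum_j x_je^{\xi j}<\infty\}$, $\xi>0$, with continuous paths in $\mathbb S_\xi$. In that case we consider only such states.

**Definition 3.1 (Complexity).** Let $M\ge10$ be an integer. A model has *complexity at most $M$* in either of the following cases.

- **(F)** $L\le M$, and for $0\le j<L$ we have $\lambda_j,\gamma_{j+1}\in[1/M,M]$ and $0\le a_{j+1}-a_j\le M$.
- **(C)** The model is (1.1), with $\alpha,\lambda,\gamma\in[1/M,M]$.

**Definition 3.2 (Floors and Haigh numbers).** Let $Q_k$ generate the birth–death chain on $\{k,\dots,L\}$ with rates $\lambda_j$ and $\gamma_j$, except that $\gamma_k$ is replaced by $0$. Put $A_k=Q_k-\operatorname{diag}(a)$. Let $\pi^k$ be the positive probability vector with

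$$
\pi^kA_k=-\rho_k\pi^k,
$$

and put $p_k=\pi^k_k$. For $L=\infty$, $\pi^k$ is the limit of the finite-genome vectors, see Section 4.5. Thus $\pi^k$ is the equilibrium of an infinite population with a *floor* at $k$. Its load is $\rho_k$, and its best class has frequency $p_k$.

In case (F), let $p_k^\pm$ be the value of $p_k$ for the costs $a_j\pm M^{-3}j$. In case (C), let $p_k^\pm=p_k$. The *Haigh numbers* are

$$
n_k^\pm=N\max_{j\le k}p_j^\pm .
$$

We will see that $\rho_k$ is nondecreasing and that $p_k^-\le p_k\le p_k^+$. The small perturbation in case (F) replaces a spectral gap assumption and disappears in the limit theorems.

Write $\tau_y=\inf\{t:\bar a_t\ge y\}$, and let $\delta_0$ be the mutation-free population.

**Theorem 1 (Halting criterion).** *There is an absolute constant $C$ with the following property. Consider a model of complexity at most $M$, with $N\ge1$. It has a unique stationary distribution $\Pi$, and $\mathbf E_\Pi[\bar a]\ge\rho_0$. Moreover, for $k\le M$ with $k<L$:*

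*(i) For all $t\ge0$,*
$$\mathbf P_{\delta_0}[\tau_{\rho_k+1/M}\le t]\le M^C(1+t)\exp(-n_k^-/M^C).$$

*(ii) We have*
$$\mathbf E_{\delta_0}[\tau_{\rho_{k+1}-1/M}]\le M^C\exp(M^Cn_k^+).$$

*(iii) If $n_k^-\ge M^C$, then $\mathbf E_\Pi[(\bar a-\rho_k)^+]\le1/M$.*

*(iv) If $n_k^+\le M^{-C}$, then $\mathbf E_\Pi[\bar a]\ge\rho_{k+1}-1/M$.*

In words, the ratchet runs in polynomial time up to the first floor whose best class is large. That floor determines the equilibrium. To pass a later floor takes a time exponential in its Haigh number. In the applications $p_k$ is exponentially small, so the powers of $M$ are negligible.

**Remark 3.3 (Strategy of the proof of Theorem 1).** We follow the forecast that the deterministic dynamics makes from the current random state. Heinzel, Pfaffelhuber and Wakolbinger (2026) use such a process for their expansion. Here the point is that, by total positivity, two effects on the forecast have a definite sign. Removing a floor improves the forecast, which leads to (i) and (iii). Resampling worsens it in the mean, for every $N$. Together with a change of measure that enforces the floor, this leads to (ii) and (iv).

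### 3.2. Compensatory mutations

Let $\kappa_1$ and $\kappa_2$ be the mean and the variance of the vector $X$. Consider a sequence of models (1.1) such that

$$
\theta:=\frac{\lambda}{\alpha+\gamma}\to\infty,\quad \frac{\gamma}{\alpha+\gamma}\to q\in[0,1),\quad \frac{\log(1+\alpha/\gamma)}{\theta}\to0,\quad \frac{\log(N(\alpha+\gamma))}{\theta}\to\beta\in(0,\infty]. \tag{3.1}
$$

For $w\in[0,1]$, put $z=q+(1-q)w$ and

$$
K(w)=(1-w^2)\frac{\lambda}{\alpha+\gamma}+w^2\frac\lambda\gamma,\qquad B_q(w)=\int_z^1\frac{(s-z)^2}{s(s-q)}\,ds .
$$

The function $K$ interpolates between the infinite-population mean and the neutral mean. The function $B_q$ is continuous and decreases strictly from

$$
\beta_c=1-q+q\log q
$$

to $0$. Let $w_*=0$ if $\beta\ge\beta_c$, and otherwise let $w_*$ solve $B_q(w_*)=\beta$.

**Theorem 2 (Equilibrium and meltdown).** *Assume (3.1).*

*(i) If $(q,\beta)\ne(0,1)$, then*
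$$
\mathbf E_\Pi\Big|\frac{\kappa_1}{K(w_*)}-1\Big|\to0\qquad\text{and}\qquad \frac{\mathbf E_\Pi[\kappa_2]}{\theta}\to1-w_*^2 .
$$

*(ii) Let $\beta<\infty$ and $w\in(0,1)$, and let $\tau$ be the first time at which $\kappa_1\ge K(w)$. Then*
$$
\frac1\theta\log\log\big(e+(\alpha+\gamma)\mathbf E_{\delta_0}[\tau]\big)\to(\beta-B_q(w))^+ .
$$
*If $\beta<B_q(w)$, then $(\alpha+\gamma)\mathbf E_{\delta_0}[\tau]$ is eventually bounded by a fixed power of $\lambda/\gamma$.*

**Remark 3.4 (The questions of PSW).** Suppose that meltdown sets in at $K(w)$ mutations per individual. Then the ratchet is halted in time when $N$ exceeds

$$
N_c=(\alpha+\gamma)^{-1}\exp\big(\theta B_q(w)+o(\theta)\big),
$$

and it is not halted in time below this size.

PSW saw in simulations that the variance stays near $\theta$ even when the mean is much larger, and suggested a shifted Poisson profile. By Theorem 2 the relative excess of the mean is $w_*^2\alpha/\gamma$, while the relative deficit of the variance is $w_*^2$. So the variance does fall below $\theta$ when $\beta<\beta_c$, but for $\gamma\ll\alpha$ a small deficit accompanies a large shift. Also, $\beta_c$ decreases in $q$. This agrees with their observation that, at fixed $\alpha+\gamma$, compensation is more effective than selection.

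**Remark 3.5 (Connection to Goyal et al.).** We have $B_0(w)=1-w^2+2w\log w$. Let $\varepsilon=w_*^2/(1+w_*^2)$ be the fraction of mutations that are compensatory in equilibrium. Then $B_0(w_*)=\beta$ reads

$$
(1-\varepsilon)\beta=1-2\varepsilon+\sqrt{\varepsilon(1-\varepsilon)}\,\log\frac{\varepsilon}{1-\varepsilon}.
$$

For small $\varepsilon$ this is their large-population matching condition.

### 3.3. Long genomes with epistasis

Fix $\mu,\gamma>0$ and a strictly increasing Lipschitz function $\hat a$ on $[0,1]$ with $\hat a(0)=0$. Let

$$
\lambda_j=\mu(L-j),\quad \gamma_j=\gamma j,\quad a_j=L\hat a(j/L),\qquad L\to\infty,\quad \frac{\log N}L\to\beta\in(0,\infty). \tag{3.2}
$$

With $\hat\lambda(u)=\mu(1-u)$ and $\hat\gamma(u)=\gamma u$, define

$$
\hat U=\hat a+\Big(\sqrt{\hat\lambda}-\sqrt{\hat\gamma}\Big)^2,\qquad r(\cdot,y)=\frac{2\hat\lambda}{d+\sqrt{d^2-4\hat\lambda\hat\gamma}},\quad d=\hat\lambda+\hat\gamma+\hat a-y. \tag{3.3}
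$$

The function $r(\cdot,y)$ is defined where $\hat U\ge y$. Let $y_0=\min\hat U$, and let $y_1=\hat a(\mu/(\mu+\gamma))$ be the neutral load. For $y\in[y_0,y_1]$ put

$$
u(y)=\max\{u:\hat U(u)\le y\},\qquad B(y)=\int_{u(y)}^{\hat a^{-1}(y)}\log r(u,y)\,du,\qquad B^*(y)=\inf_{[y_0,y]}B .
$$

Since $B(y_1)=0$, we may define

$$
y_\beta=\inf\{y\in[y_0,y_1]:B(y)<\beta\}.
$$

**Theorem 3 (Maximum principle for finite populations).** *Assume (3.2). If the monotone function $\beta\mapsto y_\beta$ is continuous at $\beta$, then*
$$
\mathbf E_\Pi\big|\bar a/L-y_\beta\big|\to0 .
$$
*For every $\beta$ and every continuity point $y\in(y_0,y_1)$ of $B^*$,*
$$
\frac1L\log\log\big(e+\mathbf E_{\delta_0}[\tau_{Ly}]\big)\to(\beta-B^*(y))^+ .
$$

For large $\beta$ we have $y_\beta=y_0$, the value given by Hermisson et al. (2002). If $B^*$ has a plateau at a positive level, the equilibrium load jumps as the population size crosses that level.

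**Remark 3.6 (Scope).** We do not optimize $C$, so Theorem 1 is not a numerical estimate for moderate parameters. Condition (3.1) allows $\gamma/\alpha$ to vanish faster than every power of $\theta$, but not exponentially in $\theta$. The population size is constant, and meltdown means reaching a prescribed load.

## 4. Proof of Theorem 1

We approximate case (C) by the finite models

- **(C$_L$)** $\lambda_j=\lambda(1-j/L)$, $\gamma_j=\gamma j$, $a_j=\alpha j$, with $\alpha,\lambda,\gamma\in[1/M,M]$.

Until the last step of Section 4.5, the model is (F) or (C$_L$), floors are at most $M+1$, and $\Pi$ is any stationary distribution. One exists by compactness. The letter $C$ denotes absolute constants, which may change from line to line. In particular they do not depend on $L$.

### 4.1. Monotonicity

Write $\langle x,f\rangle=\sum_jx_jf(j)$, $Q=Q_0$, $A=A_0$ and $P^k_t=e^{tA_k}$. From now on $X_t$ is the state at time $t$. A function on $\{k,\dots,L\}$ is extended by its value at $k$ to all smaller types, and is then called *$k$-flat*. Correspondingly, $xP^k_t$ is computed after moving the mass of $x$ below $k$ to $k$.

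The system $(*)$ says that

$$
d\langle X,f\rangle=\langle X,Af+\bar af\rangle\,dt+d\mathcal N^f,\qquad d[\mathcal N^f,\mathcal N^g]=\tfrac1N\operatorname{Cov}_X(f,g)\,dt, \tag{4.1}
$$

with continuous martingales $\mathcal N^f$. Consequently, for any costs,

$$
Z_t:=X_t\exp\Big(-\int_0^t\bar a_s\,ds\Big)\quad\text{satisfies}\quad \mathbf E_x\langle Z_t,f\rangle=\langle x,P_t^0f\rangle. \tag{4.2}
$$

Call a pair $(f,g)$ *ordered* if $f\ge0$, $g>0$, and both $g$ and $f/g$ are nonincreasing. Write $x\preceq x'$ if $x_ix'_j\ge x_jx'_i$ for all $i<j$. For probability vectors this implies that $x$ is stochastically smaller than $x'$.

**Lemma 4.1 (Ordered pairs).**

*(a) $P_t^k$ preserves ordered pairs. It preserves $\preceq$, even if the costs are not monotone.*

*(b) If $(f,g)$ is ordered and $k$-flat and $i\le k$, then $P^i_tg\ge P_t^kg$ and*
$$
\frac{\langle x,P^i_tf\rangle}{\langle x,P^i_tg\rangle}\ge\frac{\langle x,P^k_tf\rangle}{\langle x,P^k_tg\rangle}.
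$$

*(c) If $(f,g)$ is ordered, the second-order term in Itô's formula for $R=\langle X,f\rangle/\langle X,g\rangle$ is nonpositive.*

*Proof.* (a) For large $n$, all $2\times2$ minors of the tridiagonal matrix $I+tA_k/n$ are nonnegative. By the Cauchy–Binet formula, the same holds for $P^k_t$. This is the total positivity of Karlin and McGregor (1959). It shows that $\preceq$ and the monotonicity of $f/g$ are preserved. That $P_t^kg$ is nonincreasing follows from the Feynman–Kac formula and the monotone coupling of birth–death chains.

(b) Let $F$ be $k$-flat, with $F(k)\ge0$ and, if $k<L$, $F(k)\ge F(k+1)$. Then $A_iF\ge A_kF$. Indeed, the two sides agree at $j\ge k$, and for $i\le j<k$,

$$
A_iF(j)=-a_jF(k)\ge-a_kF(k)+\lambda_k(F(k+1)-F(k))=A_kF(j).
$$

This applies to $F=g$. It also applies to $F=g\cdot(f/g-R)$ whenever $R\le f(k)/g(k)$. Taking $R=\langle x,f\rangle/\langle x,g\rangle$, we obtain

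$$
(A_i-A_k)g\ge0,\qquad \langle x,(A_i-A_k)(f-Rg)\rangle\ge0. \tag{4.3}
$$

By (a) and (4.3), both $P_s^iP^k_{t-s}g$ and $\langle xP^i_s,P^k_{t-s}f\rangle/\langle xP_s^i,P^k_{t-s}g\rangle$ are nondecreasing in $s$.

(c) By (4.1), the term equals

$$
-\frac{\langle X,g(f-Rg)\rangle}{N\langle X,g\rangle^2}.
$$

The numerator is $\langle X,g\rangle$ times the covariance of $g$ and $f/g$ under the probability vector proportional to $gX$. This covariance is nonnegative. ∎

We record some consequences. By (b), $\rho_k$ is nondecreasing.

Fix a floor $k$ and omit it from the notation. Let $\psi>0$ satisfy $A_k\psi=-\rho\psi$ and $\psi(k)=1$, and put $\varphi_t=e^{\rho t}P_t1$. Then $\langle\pi,\varphi_t\rangle=1$ and $\varphi_t\to\psi/\langle\pi,\psi\rangle$. Hence $\psi$ is nonincreasing, and the pairs $(\psi,\varphi_t)$ and $(\varphi_{t+s},\varphi_t)$ are ordered. It follows that

$$
\varphi_t\ge\varphi_t(k)\,\psi,\qquad \varphi_t(k)\le\varphi_{t+s}(k)\le1/p_k. \tag{4.4}
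$$

Let $m=m^k$ be the reversible law of $Q_k$. Then $\pi$ is proportional to $m\psi$, so

$$
\pi\preceq m,\qquad \pi_{j+1}/\pi_j\le\lambda_j/\gamma_{j+1}. \tag{4.5}
$$

In case (C$_L$), $m$ is dominated by $k$ plus a Poisson variable of mean $\lambda/\gamma$. So $\rho\le2M^3$ in both cases.

Finally, let $f$ be nondecreasing. The drift of $\langle X_s,e^{(t-s)Q}f\rangle$ is $-\operatorname{Cov}_{X_s}(a,e^{(t-s)Q}f)\le0$. Letting $t\to\infty$ gives

$$
\mathbf E_\Pi\langle X,f\rangle\le\langle m^0,f\rangle,\qquad\text{and in particular}\qquad \mathbf E_\Pi[\bar a^2]\le4M^6. \tag{4.6}
$$

### 4.2. Relaxation of the infinite population

Put

$$
\epsilon=M^{-2},\qquad h=\tfrac12M^{-4},\qquad T=M^c,\qquad \eta=\exp(-T^{1/4}).
$$

In case (C$_L$) we assume $L\ge2T$.

**Lemma 4.2 (Relaxation).** *If the absolute integer $c$ is large enough, the following hold for every floor $k$.*

*(a) $\eta\le p_k^-h/(100\,T)$.*

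*(b) If $t\ge T$ and the probability vector $x$ satisfies $\langle x,\psi\rangle\ge\eta$, then*
$$
\langle x,\psi\rangle\ge\tfrac12p_k^-\langle x,\varphi_t\rangle\qquad\text{and}\qquad\langle x,\varphi_{t+h}\rangle\ge e^{-\epsilon h}\langle x,\varphi_t\rangle .
$$

*(c) If $t\ge T$, then $P_t1_{\{\cdot\le k+1\}}(k)\le M^3p_k^+\,P_t1(k)$.*

*(d) $\Pi(\langle X,\psi\rangle<\eta)\le M^{-11}$.*

*Proof.* In this proof the constants $C$ do not depend on $c$.

*Step 1: Case (F).* All entries of $P_1$ lie in $[e^{-M^C},e^{M^C}]$, also for the perturbed costs. Hence $p_k^-$ and $\min\psi$ are at least $e^{-M^C}$. This gives (a) and (d).

Write $\pi[a']$ for the equilibrium with costs $a'$, and $\pi^\pm$ for the two perturbed equilibria. Multiplication by a positive nonincreasing function lowers a vector in the order $\preceq$. By Lemma 4.1(a) and Trotter's formula, therefore,

$$
a'-a''\text{ nondecreasing}\quad\Longrightarrow\quad\pi[a']\preceq\pi[a''].
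$$

In particular $p_k^-\le p_k\le p_k^+$. Let $x^t=xP_t/\langle x,P_t1\rangle$. We claim that

$$
\pi^+\preceq x^t\preceq\pi^-\qquad\text{for all }x\text{ and all }t\ge T. \tag{4.7}
$$

For the left inequality it suffices to treat $x=\delta_k$. Since $\delta_k$ is minimal, $x^t$ increases with $t$ in the order $\preceq$. So $b_t(j)=\partial_t\log P_t(k,j)$ is nondecreasing in $j$. For $t\ge1$, ratios of entries of $x^t$ are at most $e^{M^C}$. Hence

$$
\int_1^T(b_t(L)-b_t(k))\,dt\le M^C .
$$

For large $c$ there is thus an $s\in[1,T]$ at which all increments of $b_s$ lie in $[0,M^{-3}]$. The identity $x^sA_k=b_sx^s$ says that $x^s=\pi[a+b_s]$. Therefore $\pi^+\preceq x^s\preceq x^t$. The right inequality follows in the same way from $x=\delta_L$.

Now $\langle x,\psi\rangle/\langle x,\varphi_t\rangle=\langle x^t,\psi\rangle\ge p_k^-$. Also $\partial_t\log\langle x,\varphi_t\rangle=\rho-\langle x^t,a\rangle$. Since lowering the costs lowers $\rho$,

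$$
\langle x^t,a\rangle\le\langle\pi^-,a\rangle\le\rho+M^{-3}L\le\rho+\epsilon .
$$

This proves (b). Part (c) follows from (4.7) and from (4.5) applied to $\pi^+$.

*Step 2: A spectral gap in case (C$_L$).* Put $\mu=\lambda/L$, $z_j=\psi(j+1)/\psi(j)\le1$ and $z_{k-1}=1$. The eigenvalue equation is

$$
\lambda_j(z_j-1)+\gamma j(1/z_{j-1}-1)=\alpha j-\rho,\qquad k\le j\le L. \tag{4.8}
$$

Subtracting consecutive equations gives, for $k\le j<L$,

$$
\lambda_{j+1}(z_{j+1}-z_j)=\gamma j\Big(\frac1{z_{j-1}}-\frac1{z_j}\Big)+\Big[\alpha+\gamma-\mu+\mu z_j-\frac\gamma{z_j}\Big].
$$

The square bracket is increasing in $z_j$. Suppose that there is a first $j$ with $z_{j+1}>z_j$. Then the bracket is positive at $j$, and by induction the right-hand side is positive at every later index. This is impossible at $j=L-1$, because $\lambda_L=0$. So $z_j$ is nonincreasing.

The Doob transform of $A_k$ by $\psi$ is a birth–death generator. Its birth rates $\lambda_jz_j$ are nonincreasing. Its death rates are $0$ at $k$ and $\gamma j/z_{j-1}$ above $k$, and they increase by at least $\gamma$ per step. The monotone coupling therefore contracts mean distances at rate $\gamma$. Applied to eigenfunctions, this shows that the spectral gap is at least $\gamma$.

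*Step 3: Conclusion in case (C$_L$).* By (4.5), $p_k\ge m_k\ge e^{-M^2}$, which gives (a). We show that for $0\le f\le1$ and $t\ge T$,

$$
\sup_j\Big|e^{\rho t}P_tf(j)-\psi(j)\frac{\langle\pi,f\rangle}{\langle\pi,\psi\rangle}\Big|\le\exp(-T^{1/3}). \tag{4.9}
$$

Let $J=\lfloor\sqrt T\rfloor$. For $k\le j\le J$, self-adjointness in $\ell^2(m)$ bounds the difference by $e^{-\gamma t}m_j^{-1/2}$, and $m_j\ge e^{-M^2}(2M^2J)^{-J}$.

For $j>J$, the two terms are nonnegative and at most $\varphi_t(J)$ and $\psi(J)/p_k$, respectively. By the bound at $J$ it remains to estimate $\psi(J)$. The equation for $\pi$ at $k+1$ gives $\pi_{k+1}\ge M^{-C}p_k$, so $1-p_k\ge M^{-C}$. By (4.8),

$$
1-z_k=(\rho-a_k)/\lambda_k\ge\alpha(1-p_k)/\lambda\ge M^{-C}.
$$

Hence $\psi(J)\le z_k^{J-k}\le\exp(-(J-k)/M^C)$. This proves (4.9) for large $c$.

Parts (b) and (c) follow from (4.9) and (4.5), because $p_k\le\langle\pi,\psi\rangle\le1$ and $\exp(-T^{1/3})$ is much smaller than $\epsilon h\eta$.

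Finally, (4.8) gives $z_j\ge\gamma/(\alpha+\gamma+\lambda)\ge1/(3M^2)$. By Jensen's inequality, $\langle X,\psi\rangle\ge(3M^2)^{-\kappa_1}$. Since $\mathbf E_\Pi[\kappa_1]\le M^2$ by (4.6), Markov's inequality gives (d). ∎

From now on $c$ is fixed and large.

### 4.3. A large best class halts the ratchet

Fix a floor $k$. Multiples of $h$ are called *grid times*. Let $\ell=T/h+1$ and $v=p_k^-/(16\ell)$, so that $v\ge\eta$. Define

$$
G=\{x:\ \langle x,\psi\rangle\ge4v\langle x,\varphi_s\rangle\text{ for all grid times }s\le T\}.
$$

By (4.4), $\delta_0\in G$.

**Proposition 4.3 (Staying).** *For $x\in G$ and $D\ge0$,*
$$
\mathbf P_x\big[\bar a_t>\rho+5\epsilon\text{ for some }t\in[T+1,D]\big]\le M^C(1+D)\exp(-Np_k^-/M^C).
$$
*For $x=\delta_0$ the interval may be replaced by $[0,D]$.*

*Proof.* Put $V_t=\langle X_t,\psi\rangle$, $\zeta=\inf\{t:V_t\le v\}$ and $\delta=\epsilon h$. We may assume $T/(Nv)\le\delta/2$, since otherwise the bound is trivial.

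*Step 1: The noise is small before $\zeta$.* For a grid time $t$ and $f\in\{1,\varphi_h,\psi\}$, put $f_u=P_{t-u}f$. By (4.1),

$$
d\log\langle X_u,f_u\rangle=(\bar a_u+\Delta_u^f)\,du+d\mathcal N_u-\tfrac12d[\mathcal N]_u,\qquad \Delta^f_u=\frac{\langle X_u,(A-A_k)f_u\rangle}{\langle X_u,f_u\rangle}, \tag{4.10}
$$

where $\mathcal N$ is a martingale depending on $t$ and $f$. By (4.3), $\Delta^f\ge\Delta^1\ge0$. By (4.4), $f_u\ge f_u(k)\psi$, so

$$
\frac{d[\mathcal N]_u}{du}\le\frac{f_u(k)}{N\langle X_u,f_u\rangle}\le\frac1{NV_u}.
$$

Let $s=(t-T)^+$. By the exponential martingale inequality, the oscillation of $\mathcal N-\frac12[\mathcal N]$ on $[s,t]\cap[0,\zeta]$ exceeds $\delta/2$ with probability at most $2\exp(-\delta^2Nv/(128\,T))$. We discard these events for all three functions $f$ and all grid times $t\le D+1$.

Subtracting (4.10) for $1$ from (4.10) for $f$, we obtain for such $t\le\zeta$

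$$
\langle X_t,f\rangle\ge e^{-\delta}\,\frac{\langle X_s,P_{t-s}f\rangle}{\langle X_s,P_{t-s}1\rangle}. \tag{4.11}
$$

*Step 2: $\zeta$ is not reached.* Take $f=\psi$. The fraction in (4.11) is $V_s/\langle X_s,\varphi_{t-s}\rangle$. It is at least $4v$: for $t\le T$ because $x\in G$, and for $t>T$ by Lemma 4.2(b).

By (4.10), $\log V$ decreases by at most $\rho h+\delta/2$ on $[t,(t+h)\wedge\zeta]$, and $\rho h\le1/M$. Hence $t\le\zeta$ implies $t+h<\zeta$. By induction, $\zeta$ exceeds all grid times up to $D+1$.

*Step 3: The load.* Take $f=\varphi_h$ in (4.11). For $t\ge T$, Lemma 4.2(b) gives $\langle X_t,\varphi_h\rangle\ge e^{-2\delta}$. If $x=\delta_0$, the same holds for $t<T$ by (4.4). Now (4.10), with $f=1$ and terminal time $t+h$, yields

$$
\int_t^{t+h}\bar a_u\,du\le-\log\langle X_t,P_h1\rangle+\delta\le(\rho+3\epsilon)h .
$$

So each of these grid intervals contains a time at which $\bar a\le\rho+3\epsilon$.

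The load has drift $\langle X,Qa\rangle-\operatorname{Var}_X(a)$ and quadratic variation rate $\operatorname{Var}_X(a)/N$. Since $Qa\le M^2$, the process $\exp(2N(\bar a_u-M^2u))$ is a supermartingale. Start it at the first time after $t$ at which $\bar a\le\rho+3\epsilon$. The probability that $\bar a$ rises by more than $2hM^2+\epsilon=2\epsilon$ within time $2h$ is at most $e^{-2N\epsilon}$. A union bound over the grid completes the proof. ∎

**Lemma 4.4 (Returning).** *If $\langle x,\psi\rangle\ge\eta$, then $\mathbf P_x[X_T\in G]\ge\omega:=\frac12\eta e^{-\rho T}$.*

*Proof.* By Lemmas 4.1(b) and 4.2(b), for every $s\ge0$,

$$
\frac{\langle x,P^0_T\psi\rangle}{\langle x,P_T^0\varphi_s\rangle}\ge\frac{\langle x,\psi\rangle}{\langle x,\varphi_{T+s}\rangle}\ge\frac{p_k^-}2 .
$$

On $\{X_T\notin G\}$ we have $\langle Z_T,\psi\rangle\le4v\sum_s\langle Z_T,\varphi_s\rangle$, where the sum runs over the $\ell$ grid times $s\le T$. By (4.2), this event contributes at most half of $\mathbf E_x\langle Z_T,\psi\rangle$. Since $\langle Z_T,\psi\rangle\le1$,

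$$
\mathbf P_x[X_T\in G]\ge\tfrac12\langle x,P_T^0\psi\rangle\ge\tfrac12e^{-\rho T}\langle x,\psi\rangle .\qquad∎
$$

### 4.4. Moving the floor by a change of measure

Fix $k\le M$ with $k<L$, and put $S=(k+2)T$ and $p^*=\max_{j\le k}p_j^+$. For $y>0$ let

$$
\mathcal A_y=\{\tau_y\le S\}\cup\Big\{\frac1T\int_{S-T}^S\bar a_t\,dt\ge\rho_{k+1}-\frac1{2M}\Big\}.
$$

**Proposition 4.5 (Change of measure).** *For every initial distribution there is, on an extension of the probability space, a probability measure $\widetilde{\mathbf P}$ such that*
$$
\widetilde{\mathbf P}[\mathcal A_y^c]\le M^C(1+y)p^*+e^{-M^2},\qquad H:=\widetilde{\mathbf E}\Big[\log\frac{d\widetilde{\mathbf P}}{d\mathbf P}\Big]\le M^C(1+y)^2Np^* .
$$

*Proof. Step 1: Construction.* Give each individual a heritable colour, white or red, which does not affect its rates. Initially all are white. For $0\le j\le k+1$, call $[jT,(j+1)T)$ *stage $j$*. At the start of stage $j\ge1$, all white individuals of type $j-1$ turn red. During stage $j$, a white individual that mutates from $j$ to $j-1$ turns red.

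In each stage this defines a Wright–Fisher diffusion with finitely many types, and forgetting the colours gives $X$. Let $X^{\rm w}$ be the vector of white frequencies and $Y$ the total red frequency. In stage $j$, $X^{\rm w}$ is carried by the types $\ge j$. Put

$$
\sigma=S\wedge\tau_y\wedge\inf\{t:Y_t\ge\tfrac12\},\qquad \chi=2y+2 .
$$

Under $\widetilde{\mathbf P}$, an additional cost $b$ is imposed until time $\sigma$. In stage $j$ it equals $\chi$ for red individuals, $-\gamma_j$ for white individuals of type $j$, and $0$ otherwise. Let $\bar b\le\chi Y$ be its population mean.

By Girsanov's theorem [see Dawson (1993)], the density is the stochastic exponential of $-N\mathcal N^b$, stopped at $\sigma$. Hence, with $j$ denoting the current stage,

$$
H=\frac N2\,\widetilde{\mathbf E}\int_0^\sigma\operatorname{Var}(b)\,dt\le\frac N2\,\widetilde{\mathbf E}\int_0^\sigma\big(\chi^2Y_t+\gamma_j^2X^{\rm w}_t(j)\big)\,dt. \tag{4.12}
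$$

The bonus $\gamma_j$ exactly offsets the loss of white individuals through the floor. So under $\widetilde{\mathbf P}$, in stage $j$ and before $\sigma$,

$$
d\langle X^{\rm w},f\rangle=\langle X^{\rm w},A_jf+(\bar a+\bar b)f\rangle\,dt+d(\text{martingale}). \tag{4.13}
$$

*Step 2: Few white individuals are at the floor.* Let $j\ge1$, $t=jT+s$ with $0\le s<T$, and $f=1_{\{\cdot\le j\}}$. Put

$$
f_u=\begin{cases}P^j_{t-u}f,& jT\le u\le t,\\ P^{j-1}_{jT-u}P^j_sf,&(j-1)T\le u\le jT.\end{cases}
$$

Define $g_u$ in the same way from the function $1$. These pairs are ordered. Consider $R_u=\langle X_u^{\rm w},f_u\rangle/\langle X_u^{\rm w},g_u\rangle\in[0,1]$.

By (4.13), the first-order terms in Itô's formula for $R$ cancel. The second-order term is nonpositive, by the computation in Lemma 4.1(c) with $f_u$ and $g_u$ set to zero on red individuals. At time $jT$ a class on which $f_u/g_u$ is maximal is removed, so $R$ can only jump down. Thus $R_u1_{\{u<\sigma\}}$ is a supermartingale. By Lemmas 4.1(b) and 4.2(c), its initial value is at most

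$$
\frac{P_T^{j-1}P_s^jf(j-1)}{P_T^{j-1}P_s^j1(j-1)}\le\frac{P^{j-1}_{T+s}f(j-1)}{P_{T+s}^{j-1}1(j-1)}\le M^3p^* .
$$

Evaluating it at $t$, and for $s=0$ also just before $t$, gives

$$
\widetilde{\mathbf E}[X_t^{\rm w}(j);\,t<\sigma]\le M^3p^*,\qquad \widetilde{\mathbf E}[X^{\rm w}_{jT-}(j-1);\,jT\le\sigma]\le M^3p^*. \tag{4.14}
$$

*Step 3: Red individuals stay rare.* Before $\sigma$, the drift of $Y$ in stage $j$ is at most

$$
\gamma_jX^{\rm w}(j)+(\bar a+\bar b-\chi)Y\le\gamma_jX^{\rm w}(j)-Y .
$$

The influx and the jumps of $Y$ are bounded by (4.14); recall that $\gamma_0=0$. Therefore

$$
\widetilde{\mathbf E}\Big[Y_\sigma+\int_0^\sigma Y_t\,dt\Big]\le M^Cp^*. \tag{4.15}
$$

Together with (4.12) and (4.14), this proves the bound on $H$.

*Step 4: The load in the last stage.* By (4.15), we have $Y_\sigma<\frac12$ and $\chi\int_0^\sigma Y_t\,dt<1$ outside an event of $\widetilde{\mathbf P}$-probability at most $M^C(1+y)p^*$. If these two inequalities hold and $\mathcal A_y$ fails, then $\sigma=S$.

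By (4.13), the process

$$
\langle X_u^{\rm w},P^{k+1}_{S-u}1\rangle\exp\Big(-\int_{S-T}^u(\bar a+\bar b)\,dt\Big),\qquad u\ge S-T,
$$

considered on $\{\sigma>S-T\}$ and stopped at $\sigma$, is a nonnegative martingale. By (4.4) it starts at a value at most $e^{-\rho_{k+1}T}/p_{k+1}$. On the event just described, it ends above $(2e)^{-1}e^{-\rho_{k+1}T+T/(2M)}$. Since $p_{k+1}\ge\eta$, that event has probability at most $2e\,\eta^{-1}e^{-T/(2M)}\le e^{-M^2}$. ∎

### 4.5. Proof of Theorem 1

*Step 1: Parts (i) and (iii).* Since $\rho_k$ is nondecreasing, it suffices to prove both with $Np_k^-$ in place of $n_k^-$. Part (i) then follows from Proposition 4.3, because $5\epsilon\le1/(2M)$.

For (iii), start from $\Pi$ and let $J=2\lceil M^2/\omega\rceil\le e^{M^C}$. By Lemma 4.2(d), with probability at least $1-2M^{-11}$, at least half of the times $0,T,\dots,(J-1)T$ satisfy $\langle X,\psi\rangle\ge\eta$. By Lemma 4.4, the probability that this happens and $G$ is not visited by time $JT$ is at most $(1-\omega)^{J/2}\le e^{-M^2}$.

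Apply Proposition 4.3 from the first visit to $G$, with $D=(J+2)T$. If $Np_k^-$ exceeds a sufficiently large power of $M$, we obtain $\Pi(\bar a>\rho_k+5\epsilon)\le3M^{-11}$. Now (iii) follows from (4.6) and the Cauchy–Schwarz inequality.

*Step 2: Part (ii).* Let $y=\rho_{k+1}-1/M$, which we may assume positive. Then $\mathcal A_y=\{\tau_y\le S\}$.

If $p^*\le M^{-C}$ for a suitable $C$, then $\widetilde{\mathbf P}[\mathcal A_y]\ge\frac12$. The entropy inequality

$$
\widetilde{\mathbf P}[\mathcal A_y]\log(1/\mathbf P[\mathcal A_y])\le H+\log2
$$

gives $\mathbf P_x[\tau_y\le S]\ge\frac14\exp(-M^Cn_k^+)$ for every $x$. The Markov property yields (ii).

Otherwise $N\le M^Cn_k^+$, and it suffices to show $\mathbf P_x[\tau_y\le1]\ge\exp(-M^CN)$ whenever $\langle x,a\rangle<y$. Let $J\le M^5$ be the first type with $a_J\ge\rho_{k+1}$, and let $F_t$ be the frequency of the types below $J$. Before $\tau_y$ we have $F_t\ge1/(M\rho_{k+1})\ge M^{-5}$.

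Let $\mathbf P'$ be the law on $[0,1]$ under which these types pay an additional cost $\chi\ge1$. We use (4.2) and the Feynman–Kac formula, keeping only paths that climb to $J$ within time $1/\chi$ and stay there. This gives

$$
\mathbf E'\exp\Big(-\int_0^1(\bar a_t+\chi F_t)\,dt\Big)\ge\chi^{-J}e^{-M^C}.
$$

The random variable on the left is at most $1$, and it is at most $e^{-\chi/M^5}$ on $\{\tau_y>1\}$. Taking for $\chi$ a large power of $M$, we get $\mathbf P'[\tau_y\le1]\ge e^{-M^C}$. Since $\mathbf E[(d\mathbf P'/d\mathbf P)^2]\le e^{N\chi^2}$ and $N\ge1$, the Cauchy–Schwarz inequality gives the claim.

*Step 3: Lower bounds in equilibrium.* By Jensen's inequality, (4.2) and (4.4), $\exp(-t\,\mathbf E_\Pi[\bar a])\le e^{-\rho_0t}/p_0$ for all $t$. Hence $\mathbf E_\Pi[\bar a]\ge\rho_0$.

For (iv), start from $\Pi$. The process $\bar a_t+M^2(S-t)$ is a nonnegative supermartingale on $[0,S]$. By (4.6) we can therefore choose $y$, a power of $M$, with $\mathbf P[\tau_y\le S]\le M^{-5}$.

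Suppose that $n_k^+\le M^{-C}$ with $C$ large. Since $p^*\le n_k^+$, Proposition 4.5 and Pinsker's inequality give $\mathbf P[\mathcal A_y^c]\le M^{-5}$. By stationarity,

$$
\mathbf E_\Pi[\bar a]\ge(1-2M^{-5})\Big(\rho_{k+1}-\frac1{2M}\Big)\ge\rho_{k+1}-\frac1M .
$$

*Step 4: Uniqueness of $\Pi$.* This step covers case (C) as well. On bounded time intervals, the law of $X$ has a strictly positive density with respect to the law without selection. For finite $L$ this is Girsanov's theorem, and for (C) it is proved in Section 4.2 of PSW.

Realize the neutral process by the lookdown construction of Donnelly and Kurtz (1996). With positive probability, the first level has type $0$ at time $1$ and is the ancestor of all levels at time $2$. Given this event, $X_2$ has a law $\nu$ that does not depend on the initial state.

Hence $\nu$ is absolutely continuous with respect to every stationary distribution. Two distinct stationary distributions would yield two mutually singular ones, namely the normalized positive and negative parts of their difference. So there is only one.

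*Step 5: From (C$_L$) to (C).* Let $L\to\infty$. By (4.5), the vectors $\pi^k$ are tight, with uniformly bounded exponential moments. Every limit point is a positive left eigenvector of $A_k$ that satisfies (4.5). For two limit points $\pi,\pi'$, reversibility gives $(\rho-\rho')\sum_j\pi_j\pi'_j/m_j=0$. So $\rho=\rho'$, and the three-term recursion gives $\pi=\pi'$. Thus $\pi^k$, $p_k$ and $\rho_k$ converge. By the same argument, $\pi^0$ is Poisson with mean $\lambda/(\alpha+\gamma)$.

Let $f(j)=2^j$. The process $e^{-\lambda t}\langle X_t,f\rangle$ is a supermartingale, and $\mathbf E_\Pi\langle X,f\rangle\le e^{\lambda/\gamma}$ by (4.6). The sublevel sets of $\langle\cdot,f\rangle$ are compact in $\mathbb S_{1/2}$, with its weighted $\ell^1$ metric. On these sets each coordinate has drift and diffusion coefficient bounded uniformly in $L$.

Hence the processes started from $\delta_0$, and the stationary processes, are tight in $C([0,\infty),\mathbb S_{1/2})$. Their limit points solve the martingale problem for (1.1). By the uniqueness theorem of PSW and by Step 4, they converge to the corresponding processes in case (C). In particular, $\Pi$ exists.

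The load is continuous on $\mathbb S_{1/2}$ and uniformly integrable in equilibrium. Apply Steps 1–3 to (C$_L$) with $2M$ in place of $M$. The assertions pass to the limit by the portmanteau theorem and, for (ii), Fatou's lemma. ∎

## 5. Proofs of Theorems 2 and 3

### 5.1. The frequency of the best class

The estimate for $\rho_k$ below is the maximum principle of Hermisson et al. (2002), applied above a floor.

Consider a sequence of models of type (F) or (C), floors $k$, and scales $n\to\infty$. Put $U_j=a_j+(\sqrt{\lambda_j}-\sqrt{\gamma_j})^2$. We assume the following.

1. We have $\gamma_k\le\lambda_k$. Uniformly in $j$, $\sqrt{\lambda_j\gamma_{j+1}}$ differs by $o(n)$ from both $\sqrt{\lambda_j\gamma_j}$ and $\sqrt{\lambda_{j+1}\gamma_{j+1}}$.
2. Along $j=k+\lfloor nu\rfloor$, the triple $(\lambda_j,\gamma_j,a_j-a_k)/n$ converges uniformly on an interval $[0,u_1]$ to a continuous triple $(\hat\lambda,\hat\gamma,\hat a)$, with $\hat\lambda>0$ and $\hat a$ strictly increasing.
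3. With $\hat U$ and $r$ as in (3.3), $(\inf_{j\ge k}U_j-a_k)/n\to y:=\min_{[0,u_1]}\hat U$, and $y\le\hat a(u_1)$.

Let $u_0$ be the largest minimizer of $\hat U$, let $\bar u=\hat a^{-1}(y)$, and put $I=\int_{u_0}^{\bar u}\log r(u,y)\,du$.

**Lemma 5.1 (Asymptotics at a floor).** *Under these assumptions,*
$$
\rho_k=a_k+ny+o(n)\qquad\text{and}\qquad p_k^\pm\le e^{-nI+o(n)} .
$$
*Suppose in addition that $\hat\gamma>0$, that $y<\hat a(u_1)$, and that $\liminf\,(\inf_{j\ge k+\delta n}U_j-a_k)/n>y$ for every small $\delta>0$. Then $p_k^\pm=e^{-nI+o(n)}$.*

*Proof.* The perturbation in Definition 3.2 changes every cost by less than $1$. This does not affect the argument, so we omit it.

*Step 1: The eigenvalue.* The vector $\pi/\sqrt m$ is a positive eigenvector, with eigenvalue $\rho_k$, of the symmetrization of $-A_k$. The off-diagonal entries of this matrix are $-\sqrt{\lambda_j\gamma_{j+1}}$. Its row sums are $U_j+o(n)$ for $j>k$, and at least $U_k+o(n)$ for $j=k$. Summing the eigenvalue equation shows that $\rho_k\ge\inf_{j\ge k}U_j+o(n)$.

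Conversely, positivity of the eigenvector implies that $\rho_k$ is at most the lowest eigenvalue of each finite principal submatrix. Test with a constant vector on an interval of length $\delta n$ adjacent to $k+nu_0$, and let $\delta\to0$. This gives $\rho_k\le a_k+ny+o(n)$.

*Step 2: The upper bound on $p_k$.* Put $r_j=\pi_{j+1}/\pi_j$ and $d_j=\lambda_j+\gamma_j+a_j-\rho_k$. For $j>k$,

$$
r_{j-1}=\frac{\lambda_{j-1}}{d_j-\gamma_{j+1}r_j}, \tag{5.1}
$$

and the denominator is positive. Near $j=k+\lfloor nu\rfloor$, the map in (5.1) converges to the increasing map $r\mapsto\hat\lambda/(d-\hat\gamma r)$. Its iterates from $0$ increase to its smaller fixed point, which is $r(u,y)$. Since all $r_j$ are nonnegative, $\liminf r_{k+\lfloor nu\rfloor}\ge r(u,y)$ for $0<u<u_1$.

For $u<\bar u$ we have $\hat a<y\le\hat U$, so $\hat\gamma\ne\hat\lambda$. By continuity and assumption 1, $\hat\gamma<\hat\lambda$ there. The polynomial $\hat\gamma r^2-dr+\hat\lambda$ takes the value $y-\hat a$ at $r=1$. It follows that $r(u,y)>1$ for $u<\bar u$ and $r(u,y)<1$ for $u>\bar u$.

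By (5.1), the $r_j$ are bounded away from zero on the window. Since $p_k\prod_{k\le j<k+n\bar u}r_j\le1$, Fatou's lemma gives $p_k\le e^{-nI+o(n)}$.

*Step 3: The lower bound on $p_k$.* Under the additional assumptions, $u_0=0$. Moreover, eventually

$$
d_j\ge\sqrt{\lambda_{j-1}\gamma_j}+\sqrt{\lambda_j\gamma_{j+1}}\qquad\text{for all }j\ge k+\delta n .
$$

By (5.1), the inequality $\gamma_{j+1}r_j\le\sqrt{\lambda_j\gamma_{j+1}}$ therefore propagates downwards through this range. It holds at $j=L$ if $L$ is finite, and for all large $j$ by (4.5) if $L=\infty$.

For $u>0$, the number $(\hat\lambda/\hat\gamma)^{1/2}$ lies strictly between the two fixed points of the limiting map. Its iterates decrease to $r(u,y)$. Hence $r_{k+\lfloor nu\rfloor}\to r(u,y)$ for $0<u<u_1$. Also $r_j\le d_j/\gamma_{j+1}$ is bounded on the window. By bounded convergence,

$$
\sum_{k\le j\le k+nu_1}\pi_j=p_k\,e^{nI+o(n)} .
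$$

Since $\langle\pi,a\rangle=\rho_k$, Markov's inequality shows that the left-hand side is at least $1-y/\hat a(u_1)-o(1)$. ∎

### 5.2. Proof of Theorem 2

Rescale time so that $\alpha+\gamma=1$. Then $\lambda=\theta$, $\gamma\to q$ and $(\log N)/\theta\to\beta$. Take $M=\lceil10\,\theta/(\alpha\gamma)\rceil$, so that $\log M=o(\theta)$.

*Step 1: The Haigh numbers.* Consider floors $k$ with $\gamma k/\theta\to g\in[0,1)$. We apply Lemma 5.1 with $n=\theta$, with $u_1$ large, and with

$$
\hat\lambda=1,\qquad\hat\gamma(u)=g+qu,\qquad\hat a(u)=(1-q)u .
$$

The errors in assumption 1 are $O(\sqrt\theta)$. Assumption 3 holds because $U_j=\theta+j-2\sqrt{\theta\gamma j}$ is convex in $j$. The function $\hat U$ has a unique minimizer $u_0$, and $\hat\gamma(u_0)=z^2$ with $z=\max(\sqrt g,q)$. If $\sqrt g>q$, then $u_0=0$, $y=(1-z)^2$, and the additional assumptions of the lemma hold.

Measure $u$ from $u_0$ and put $s=1/r(u,y)$. The fixed point equation becomes

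$$
s+\frac{z^2+qu}{s}=2z+u,\qquad\text{that is,}\qquad u=\frac{(s-z)^2}{s-q},\quad z<s\le1 .
$$

Integration by parts gives

$$
I=\int_z^1\frac{(s-z)^2}{s(s-q)}\,ds,
$$

which is decreasing in $z$.

For $w\in(0,1)$ let $k(w)=\lfloor\theta(\gamma+\alpha w)^2/\gamma\rfloor\le M$. We use the equality in Lemma 5.1 at $k(w)$, and its upper bound along subsequences of lower floors. Since $(\gamma+\alpha w)^2/\gamma+\alpha(1-w)^2=K(w)/\theta$, we obtain

$$
\rho_{k(w)}=\alpha K(w)+o(\theta),\qquad \frac1\theta\log n^\pm_{k(w)}\to\beta-B_q(w). \tag{5.2}
$$

*Step 2: The equilibrium.* Recall that $\bar a=\alpha\kappa_1$. By (5.2) and Theorem 1,

$$
\mathbf E_\Pi[(\kappa_1-K(w))^+]=o(\theta)\ \text{ for }w_*<w<1,\qquad \mathbf E_\Pi[\kappa_1]\ge K(w)-o(\theta)\ \text{ for }0<w<w_* .
$$

In all cases $\mathbf E_\Pi[\kappa_1]\ge\theta=K(0)$.

If $w_*>0$ or $q>0$, then $K(w)/K(w_*)\to1$ as $w\to w_*$, uniformly along the sequence. The convergence in $L^1$ follows. If $q=0$ and $\beta>1$, apply Theorem 1(iii) instead with $k=0$, for which $p_0=e^{-\theta}$ and $\rho_0=\alpha\theta$.

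The drift of $\kappa_1$ is $\lambda-\gamma\kappa_1-\alpha\kappa_2$. By stationarity, $\alpha\mathbf E_\Pi[\kappa_2]=\lambda-\gamma\mathbf E_\Pi[\kappa_1]$. This gives the assertion on the variance.

*Step 3: Hitting times.* Apply Theorem 1(i) at $k(w')$ and Theorem 1(ii) at $k(w'')$, where $w'<w<w''$. Use (5.2), and let $w'$ and $w''$ tend to $w$. If $\beta<B_q(w)$, then $M^Cn^+_{k(w'')}\to0$ for $w''$ near $w$, which gives the polynomial bound. ∎

### 5.3. Proof of Theorem 3

Here $M=O(L)$. Consider floors $k$ with $k/L\to u<\mu/(\mu+\gamma)$. Lemma 5.1 applies with $n=L$, on the window from $u$ to $\mu/(\mu+\gamma)$, because $\hat U$ increases beyond that point. In particular, $\rho_k/L\to\min_{[u,1]}\hat U$, and $\rho_0/L\to y_0$. For $y\in[y_0,y_1)$ we obtain two facts.

**(A)** *If $k=\lfloor Lu(y)\rfloor$, then $\rho_k=Ly+o(L)$ and $p_k^-=e^{-LB(y)+o(L)}$.* Indeed, $\hat U(u(y))=y$ and $\hat U>y$ to the right of $u(y)$. Also $u(y)>0$, because $\hat a$ is Lipschitz and so $\hat U$ is not minimal at $0$. Thus the additional assumptions of Lemma 5.1 hold.

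**(B)** *Uniformly over floors $j$ with $\rho_j\le Ly$, we have $p_j^+\le e^{-LB^*(y)+o(L)}$.* Indeed, $a_j\le\rho_j$, so along a subsequence $j/L\to u<\mu/(\mu+\gamma)$. Then $y':=\min_{[u,1]}\hat U\le y$, and the largest minimizer is $u(y')$. Lemma 5.1 gives the exponent $B(y')\ge B^*(y)$.

Suppose that $y_\beta<y_1$. There are $y<y_1$ arbitrarily close to $y_\beta$ with $B(y)<\beta$. Fact (A) and Theorem 1(iii) then give $\mathbf E_\Pi[(\bar a/L-y_\beta)^+]\to0$. If $y_\beta=y_1$, the same follows from (4.6) with $f=(a-Ly_1)^+$, since $m^0$ is binomial.

Now let $y_0<y<y_\beta$. Continuity at $\beta$ implies $B^*(y)>\beta$. Let $k$ be the last floor with $\rho_k\le Ly$. Fact (B) and Theorem 1(iv) give $\mathbf E_\Pi[\bar a]\ge Ly-1$ for large $L$. If $y_\beta=y_0$, we use $\mathbf E_\Pi[\bar a]\ge\rho_0$ instead. This proves the first assertion.

Finally, let $y$ be a continuity point of $B^*$. For the lower bound on $\mathbf E_{\delta_0}[\tau_{Ly}]$, apply (A) and Theorem 1(i) at points $y'<y$ with $B(y')$ close to $B^*(y)$. For the upper bound, apply (B) and Theorem 1(ii) to the last floor with $\rho_k\le Ly''$, and let $y''\downarrow y$. ∎
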